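# Slalom covering numbers: an exact consistency criterion and a perfect set of distinct values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern and Shelah gave a sufficient condition for forcing prescribed values of the slalom covering numbers $c(f,g)$. We replace it by a necessary and sufficient condition, valid for all parameters with $g\to\infty$ and $f/g\to\infty$. For a large class of parameters we express this condition through growth rates. We also construct a model in which a perfect set of parameters has pairwise different covering numbers.

## 1. Introduction

A *pair* is $b=(f_b,g_b)\in\omega^\omega\times\omega^\omega$ with $1\le g_b<f_b$ pointwise and $g_b\to\infty$. A *$g$-slalom* is a product $\prod_kS(k)$ with $|S(k)|\le g(k)$. Let $c(b)=c(f_b,g_b)$ be the least number of $g_b$-slaloms covering $\prod f_b=\prod_kf_b(k)$. The case $g\not\to\infty$ is omitted because it always gives $2^{\aleph_0}$ [GS, 1.12]. Call $b$ *broad* if $f_b/g_b\to\infty$.

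### Known results

Assume CH, and consider infinite values $\kappa$ with $\kappa^{\aleph_0}=\kappa$.

- Goldstern and Shelah [GS, Theorem 3.1] forced prescribed values for $\aleph_1$ many pairs. Their pairs must be "progressive", which requires very fast growth, and must satisfy a separation condition. Both requirements are recalled in Section 7.
- Kellner [K] forced continuum many different values, using generically added pairs.
- Kellner and Shelah [KS1, KS2] obtained such results also for the dual numbers $c^\exists_{f,g}$. Cardona, Klausner and Mejía [CKM] obtained continuum many values for six types of characteristics simultaneously.

These results concern specially chosen parameters. They do not determine which assignments are possible for a given family.

A model with a *perfect set* of pairwise different characteristics was announced in [GS]. Kellner [K, §1] records that the promised paper never appeared, and names this stronger result as a goal for future work. To my knowledge no proof has been published. The additional difficulty is that a perfect set acquires new points in the extension, and all of them must be controlled.

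### New results

For $Z\subseteq\omega^\omega$ put $Z(k)=\{z(k):z\in Z\}$. For an integer $M\ge1$, a set $Z\subseteq\prod f_b$ is *$M$-thin* (for $b$) if
$$|Z(k)|\le\max(1,g_b(k)/M)\quad\text{for all }k.$$

Fix a pair $a$, a finite set $B$ of pairs, and $M\ge1$. For $X\subseteq\prod f_a$ define:

- $X$ is *$0$-small* if $|X(k)|\le g_a(k)$ for all $k\ge M$.
- $X$ is *$(j+1)$-small* if there are maps $\varphi_b:X\to\prod f_b$, for $b\in B$, such that every $Y\subseteq X$ whose images $\varphi_b[Y]$ are all $M$-thin is $j$-small.

Write $a\preceq B$ if, for some $M$, every finite subset of $\prod f_a$ is $M$-small with respect to $B,M$.

For $|X|=s$, only the finitely many coordinates with $g_a(k)<s$ or $g_b(k)<Ms$ matter. So $a\preceq B$ is arithmetical in the parameters, and hence absolute.

**Theorem A.** Assume CH. Let $\mathcal B$ be any set of broad pairs, possibly the set of all of them. Let $\kappa_b=\kappa_b^{\aleph_0}$ be an infinite cardinal for each $b\in\mathcal B$. The following are equivalent.

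1. In some cardinal-preserving generic extension, $c(b)=\kappa_b$ for all $b\in\mathcal B$.
2. Some proper $\aleph_2$-cc forcing forces $c(b)=\kappa_b$ for all $b\in\mathcal B$.
3. Whenever $a\in\mathcal B$, $B\subseteq\mathcal B$ is finite and $a\preceq B$, we have $\kappa_a\le\max_{b\in B}\kappa_b$.

The implication (3)⇒(2) holds without the assumption of broadness.

For $x\in2^\omega$ define a pair $b_x=(f_x,g_x)$ by
$$\nu_x(k)=3\cdot2^k+\sum_{i<k}x(i)2^i,\qquad g_x(k)=2^{\nu_x(k)!},\qquad f_x(k)=g_x(k)^{k+2}.$$
The map $x\mapsto b_x$ is computable and injective, so its range is perfect.

**Theorem B.** Assume CH. Let $\mu=\mu^{\aleph_0}$ and $\kappa_\xi=\kappa_\xi^{\aleph_0}\le\mu$, for $\xi<\mu$, be infinite cardinals. Some proper, $\omega^\omega$-bounding, $\aleph_2$-cc forcing forces that there is a one-to-one enumeration $(x_\xi)_{\xi<\mu}$ of **all** of $2^\omega$ with $c(b_{x_\xi})=\kappa_\xi$ for every $\xi$.

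For example, assume GCH and take $\mu=\aleph_\mu$ of uncountable cofinality. It follows that, consistently with ZFC, *$x\mapsto c(b_x)$ is a bijection from $2^\omega$ onto the set of all cardinals $\le2^{\aleph_0}$ of uncountable cofinality.*

To make $\preceq$ explicit, put $K_b(m)=\{k:g_b(k)\le m\}$ and
$$L_b(m)=\prod_{k\in K_b(m)}\frac{f_b(k)}{g_b(k)},\qquad R_b(m)=\left\lceil\frac{\prod_{k\in K_b(m)}f_b(k)}{\max_{k\in K_b(m)}g_b(k)}\right\rceil,\qquad \Phi_b(m)=mR_b(m).$$
If $K_b(m)=\emptyset$, put $R_b(m)=1$. The function $R_b$ is nondecreasing and unbounded.

Call $b$ *tame* if it is broad and $R_b\le^*(L_b)^d$ for some integer $d\ge1$. Every pair with $g^{1+\varepsilon}\le^*f$ for some $\varepsilon>0$ is tame. So is every progressive pair.

**Theorem C.** Let $a$ be tame and let $B$ be a nonempty finite set of tame pairs. Then $a\preceq B$ if and only if $\Phi_a\le^*\Phi_{b_1}\circ\dots\circ\Phi_{b_n}$ for some $b_1,\dots,b_n\in B$, with repetitions allowed.

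We do not prove that (3) is necessary for pairs that are not broad. Nor do we treat the other five types in [CKM].

**Sources of the methods.** Trees with norms, splitting one node at a time, and dividing a slalom among finitely many possibilities come from [GS]. Generic parameters come from [K]. Iterations along partial orders are due to Groszek and Jech [GJ], and our fusion adapts Kanovei's splitting systems [Ka]. Lemma 7.1 uses standard random coding. List decoding was applied to cardinal characteristics by Monin and Nies [MN].

## 2. Two lemmas in ZFC

We use the following elementary facts from [GS, §1], allowing any countable set of coordinates.

- $c(b)$ is uncountable. It is unchanged by permuting coordinates or deleting finitely many.
- $c(f,g)$ does not increase if we delete coordinates, decrease $f$ or increase $g$.
- If the coordinates are divided into finitely many parts, $c(f,g)$ is at most the product of its values on the parts.
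- (Transitivity) $c(f,h)\le c(f,g)\cdot c(g,h)$.

The first lemma is a variant of [GS, 1.7].

**Lemma 2.1.** If $H\ge G\ge1$ and $\rho\ge2$ are integer sequences and $d\ge1$ is an integer, then $c(H\rho^d,H)\le c(G\rho,G)$.

*Proof.* For any positive integer sequence $h$, cutting each coordinate into pieces of size $h(k)$ gives $c(Gh\rho,Gh)\le c(G\rho,G)$. By transitivity, $c(Gh\rho^{d+1},Gh)\le c(G\rho,G)$. Take $h=\lfloor H/G\rfloor$, so that $Gh\le H\le Gh\rho$. ∎

The second lemma explains why thin sets give an exact criterion.

**Lemma 2.2.** If $b=(f,g)$ is broad and $M\ge1$, then $\prod f$ is a union of $c(b)$ many $M$-thin sets.

*Proof.* Put $\lambda=c(b)$. If $\lambda=2^{\aleph_0}$, use singletons. So assume $\lambda<2^{\aleph_0}$.

Let $\rho=\lfloor f/g\rfloor$ and $h=\lfloor\log_2\rho\rfloor$, so $h\to\infty$. Since $f\rho\le^*g\rho^3$, Lemma 2.1 gives $\lambda$ many $g$-slaloms covering $\prod_k\bigl(f(k)\times\{0,1\}^{h(k)}\bigr)$. For each such slalom $S$ put
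$$S'(k)=\{i:(i,s)\in S(k)\text{ for at least $M$ different }s\}.$$
Then $|S'(k)|\le g(k)/M$.

Fix $x\in\prod f$. As $\lambda<2^{\aleph_0}$, a single $S$ contains $(x(k),y{\restriction}h(k))_k$ for $M$ different $y\in2^\omega$. Hence $x(k)\in S'(k)$ for almost all $k$. So $\prod f$ is covered by the $M$-thin sets
$$\{x\in\textstyle\prod f: t\subset x\text{ and }x(k)\in S'(k)\text{ for all }k\ge|t|\},$$
where $t\in\omega^{<\omega}$ and $S$ ranges over our slaloms. ∎

## 3. The forcing

### Scales and templates

A *row of index $l$* consists of an integer $n$ and families
$$\mathcal P(n)\supseteq\mathcal W_0\supseteq\dots\supseteq\mathcal W_l\ni n.$$
Each family is closed under supersets within $n$, and all members of $\mathcal W_0$ have at least two elements. A *scale* $e$ consists of a row $(n_l,e(l,0),\dots,e(l,l))$ of each index $l$.

Let $c(e)$ be the least number of products $\prod_lE_l$, with $E_l\subseteq n_l$ and $E_l\notin e(l,0)$, that cover $\prod_ln_l$. By diagonalization, $c(e)$ is uncountable.

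The *full tree* of $e$ is $\bigcup_k\prod_{l<k}n_l$. A node $t$ of a subtree $T$ is *$j$-wide* if $|t|\ge j$ and its successor set $\{i:t^\frown i\in T\}$ belongs to $e(|t|,j)$. Let $Q_e$ consist of the nonempty subtrees in which every node has a $j$-wide extension for every $j$. We write $[T]$ for the set of branches of $T$.

A *template* is a sequence $(w_\alpha,\dot e_\alpha)_{\alpha<\delta}$ as follows. The *memory* $w_\alpha\subseteq\alpha$ is countable, and $\beta\in w_\alpha$ implies $w_\beta\subseteq w_\alpha$. The term $\dot e_\alpha$ is a $P_{w_\alpha}$-name for a scale, where the forcings $P_u$ are defined recursively below.

A ground-model set $u\subseteq\delta$ is *closed* if $w_\alpha\subseteq u$ for all $\alpha\in u$. The ordinals $\le\delta$, the sets $w_\alpha$, and the sets $w_\alpha^+=w_\alpha\cup\{\alpha\}$ are closed. So are unions and intersections of closed sets. Countable sets have countable closures.

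For closed $u$, a condition $p\in P_u$ assigns to each $\alpha\in u$ a $P_{w_\alpha}$-name $p(\alpha)$ for a member of $Q_{\dot e_\alpha}$. Names are taken from a fixed set of representatives. Outside a countable *support*, $p(\alpha)$ is a fixed name for the full tree. We let $q\le p$ ($q$ is stronger) if
$$q{\restriction}w_\alpha\Vdash q(\alpha)\subseteq p(\alpha)\quad\text{for all }\alpha\in u.$$
Put $P=P_\delta$, and regard $P_u$ as a subset of $P$ by filling in full trees. If all memories are empty, $P$ is a countable support product.

If $r\in P_u$ and $r\le p{\restriction}u$, let $r*p$ agree with $r$ on $u$ and with $p$ elsewhere. It extends both $r$ and $p$. Thus $P_u$ is a complete subforcing of $P$. For a generic $G$ put $G_u=G\cap P_u$.

If $p{\restriction}w_\alpha\Vdash s\in p(\alpha)$, define $p[\alpha,s]\le p$ by changing only coordinate $\alpha$. The new name denotes the tree of nodes of $p(\alpha)$ comparable with $s$ when $s\in p(\alpha)$, and denotes $p(\alpha)$ otherwise.

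By compactness and density, the trees $p(\alpha)^G$, for $p\in G$, have a unique common branch $\eta_\alpha$. It lies in $V[G_{w_\alpha^+}]$.

**Lemma 3.1.** If $q$ forces $\dot\eta_\alpha\in[p(\alpha)]$ for all $\alpha$, then $q\le p$. Consequently $p\in G$ if and only if $\eta_\alpha\in[p(\alpha)^G]$ for all $\alpha$.

*Proof.* If $q\not\le p$, there are $\alpha$, $s$ and $r\le q{\restriction}w_\alpha$ in $P_{w_\alpha}$ such that $r\Vdash s\in q(\alpha)\setminus p(\alpha)$. Then $(r*q)[\alpha,s]$ forces $\dot\eta_\alpha\notin[p(\alpha)]$. The second assertion follows by the forcing theorem. ∎

**Lemma 3.2.** For closed $u,v$ we have $2^\omega\cap V[G_u]\cap V[G_v]\subseteq V[G_{u\cap v}]$.

*Proof.* Put $w=u\cap v$. Let $p\in G$ force $\dot x=\dot y$, where $\dot x$ is a $P_u$-name and $\dot y$ is a $P_v$-name for a real. We claim that if $r\le p$ forces $\dot x(k)=i$, then so does $(r{\restriction}w)*p$.

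Otherwise some $s\le(r{\restriction}w)*p$ forces $\dot y(k)\ne i$. Let $s'$ agree with $s$ on $v$, with $r$ on $u\setminus v$, and with $p$ elsewhere. Then $s'{\restriction}u\le r{\restriction}u$, $s'{\restriction}v=s{\restriction}v$ and $s'\le p$. This contradicts $p\Vdash\dot x=\dot y$.

Hence $x(k)=i$ if and only if some $r_0\in G_w$ below $p{\restriction}w$ satisfies $r_0*p\Vdash\dot x(k)=i$. For the backward direction, note that $r_0*p\in G$ by Lemma 3.1. ∎

### Fusion

A *code* is a sequence $(\alpha_n,C_n,t_n,A_n)_{n<\omega}$. It is built together with finite sets $\Sigma_n$ of sequences of length $n$, starting with $\Sigma_0=\{\emptyset\}$. For $\sigma,\tau\in\Sigma_n$ and closed $u$, write $\sigma\sim_u\tau$ if $\sigma(j)=\tau(j)$ whenever $j<n$ and $\alpha_j\in u$.

We require that $\alpha_n<\delta$, that $C_n$ is a $\sim_{w^+_{\alpha_n}}$-class of $\Sigma_n$, that $t_n\in\omega^{<\omega}$ has length at least $n$, and that $A_n\subseteq\omega$ is finite with $|A_n|\ge2$. Put
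$$\Sigma_{n+1}=\{\sigma^\frown i:\sigma\in C_n,\ i\in A_n\}\cup\{\sigma^\frown\bullet:\sigma\in\Sigma_n\setminus C_n\},$$
where $\bullet$ is a dummy symbol. Let $\Sigma$ be the tree $\bigcup_n\Sigma_n$. For closed $u,v$ it has two properties.

**(S1)** If $\alpha_n\in u$ and $\sigma\sim_u\tau$ in $\Sigma_n$, then both or neither of $\sigma,\tau$ lie in $C_n$. So they admit the same next symbols.

**(S2)** If $\sigma\sim_{u\cap v}\tau$ in $\Sigma_n$, there is $\rho\in\Sigma_n$ with $\rho\sim_u\sigma$ and $\rho\sim_v\tau$.

Property (S1) holds because $w^+_{\alpha_n}\subseteq u$. For (S2), choose $\rho(j)$ recursively. Copy $\sigma(j)$ if $\alpha_j\in u$, copy $\tau(j)$ if $\alpha_j\in v$, and otherwise take any admissible symbol. This is possible by (S1).

A system $(p_\sigma)_{\sigma\in\Sigma_n}$ of conditions is *coherent* if $p_\sigma(\beta)=p_\tau(\beta)$ whenever $\sigma\sim_{w_\beta^+}\tau$. Equivalently, $\sigma\sim_u\tau$ implies $p_\sigma{\restriction}u=p_\tau{\restriction}u$ for every closed $u$.

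A *fusion sequence* is a code with a coherent system on each $\Sigma_n$, satisfying the following.

**(F1)** $p_\tau\le p_\sigma$ whenever $\sigma\subseteq\tau$.

**(F2)** For $\sigma\in C_n$ and $i\in A_n$, the condition $p_{\sigma^\frown i}{\restriction}w_{\alpha_n}$ forces that $A_n\in\dot e_{\alpha_n}(|t_n|,n)$ and that every branch of $p_{\sigma^\frown i}(\alpha_n)$ extends $t_n{}^\frown i$.

**(F3)** All supports are contained in $D=\{\alpha_n:n<\omega\}$. For every $\beta\in D$ and $y\in[\Sigma]$, there are infinitely many $n$ with $\alpha_n=\beta$ and $y{\restriction}n\in C_n$.

In $V[G]$, call $\sigma\in\Sigma_n$ *$u$-correct* if $t_j{}^\frown\sigma(j)\subset\eta_{\alpha_j}$ whenever $j<n$, $\alpha_j\in u$ and $\sigma(j)\ne\bullet$. This depends only on $G_u$ and the $\sim_u$-class of $\sigma$.

By (S1) and induction, any two $u$-correct members of $\Sigma_n$ are $\sim_u$-equivalent. By (F1) and (F2), if $p_\sigma{\restriction}u\in G$ then $\sigma$ is $u$-correct.

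**Lemma 3.3 (Fusion).** For every fusion sequence there is $q\le p_\emptyset$, depending only on the code, which forces that some $z\in[\Sigma]$ satisfies $p_{z{\restriction}n}\in G$ for all $n$. Here $z{\restriction}n$ is the unique $\delta$-correct member of $\Sigma_n$.

*Proof.* For $\beta\in D$, let $T_\beta\in V[G_{w_\beta}]$ be the closure under initial segments of
$$\{t_n{}^\frown i:\ \alpha_n=\beta,\ i\in A_n,\text{ and the members of $C_n$ are $w_\beta$-correct}\}.$$
Let $q(\beta)$ name $T_\beta$ if $T_\beta\in Q_{e_\beta}$, and the full tree otherwise. Outside $D$ use full trees.

Fix a generic $G\ni q$. We prove by induction on $\gamma\le\delta$:
$$\text{for every $n$ there is $\sigma\in\Sigma_n$ with }p_\sigma{\restriction}\gamma\in G.\tag{$*$}$$
The case $\gamma=0$ is trivial. At a limit $\gamma$, one member of the finite set $\Sigma_n$ works cofinally often below $\gamma$. It works at $\gamma$ by Lemma 3.1. The step from $\beta$ to $\beta+1$ is trivial if $\beta\notin D$.

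Suppose $\beta\in D$. By König's lemma there is $z\in[\Sigma]$ with $p_{z{\restriction}n}{\restriction}\beta\in G$ for all $n$. Regarding $\beta$ as a closed set, put
$$\Gamma=\{\sigma\in\Sigma:\sigma\sim_\beta z{\restriction}|\sigma|\}.$$
By (S1), $\Gamma$ is a tree without terminal nodes. By coherence, $p_\sigma{\restriction}\beta\in G$ for all $\sigma\in\Gamma$.

If $\alpha_n=\beta$, the members of $C_n$ are $w_\beta$-correct exactly when they are $\sim_{w_\beta}$-equivalent to $z{\restriction}n$. By (S2), applied to $\beta$ and $w_\beta^+$, this holds exactly when $C_n\cap\Gamma\ne\emptyset$.

For $y\in[\Gamma]$ let $N_y=\{n:\alpha_n=\beta,\ y{\restriction}n\in C_n\}$, an infinite set. The sets $[p_{y{\restriction}n}(\beta)^G]$ are nonempty, compact and decreasing. By (F2), their intersection is the single point
$$\pi(y)=\bigcup_{n\in N_y}t_n{}^\frown y(n).$$
The map $\pi$ is continuous on $[\Gamma]$, so its range is compact. By the preceding paragraph, $T_\beta$ is exactly the tree of initial segments of points in this range. Hence $[T_\beta]$ is the range of $\pi$.

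For $n\in N_y$, the node $t_n\subset\pi(y)$ is $n$-wide in $T_\beta$, again by (F2). So $T_\beta\in Q_{e_\beta}$ and $q(\beta)^G=T_\beta$. Therefore $\eta_\beta=\pi(y)$ for some $y\in[\Gamma]$. Lemma 3.1 now gives $p_{y{\restriction}n}{\restriction}(\beta+1)\in G$ for all $n$.

This proves $(*)$. At $\gamma=\delta$, König's lemma gives the required branch. Finally $q\Vdash p_\emptyset\in G$, so $q\le p_\emptyset$ by Lemma 3.1. ∎

### Constructing fusion sequences

Assume $\delta>0$ and start with any $p_\emptyset$. To pass from $\Sigma_n$ to $\Sigma_{n+1}$, we apply the following operations to a working copy of the current system.

**Shrinking.** Given $r\le p_\sigma$, put $u_\tau=\{\beta:\tau\sim_{w^+_\beta}\sigma\}$ for each $\tau$. This set is closed, and $p_\tau{\restriction}u_\tau=p_\sigma{\restriction}u_\tau$. Replace each $p_\tau$ by $(r{\restriction}u_\tau)*p_\tau$.

The new system is coherent, because $\tau\sim_{w_\beta^+}\tau'$ implies that $\beta$ lies in both or neither of $u_\tau,u_{\tau'}$. Its member at $\sigma$ is $r$. By finitely many shrinkings we can put each member into its own prescribed dense open set.

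**Splitting.** Fix a coordinate $\alpha$, a $\sim_{w_\alpha^+}$-class $C\subseteq\Sigma_n$, and $J\ge n$. Pick $\sigma\in C$. Choose $r\le p_\sigma{\restriction}w_\alpha$ in $P_{w_\alpha}$ deciding a $J$-wide node $t$ of $p_\sigma(\alpha)$, its successor set $A$, and row $|t|$ of $\dot e_\alpha$. Shrink using $r*p_\sigma$. Then put
$$p_{\tau^\frown i}=p_\tau[\alpha,t^\frown i]\quad(\tau\in C,\ i\in A),\qquad p_{\tau^\frown\bullet}=p_\tau\quad(\tau\notin C).$$
With $(\alpha_n,C_n,t_n,A_n)=(\alpha,C,t,A)$, this system is coherent and satisfies (F1) and (F2).

These properties persist under further shrinking. They also persist if we replace $A$ by a subset in the decided family $e_\alpha(|t|,n)$ and discard the other children.

**Bookkeeping.** In a *round* devoted to $\beta$, list the current $\sim_{w_\beta^+}$-classes and split each in turn at $\beta$. A class awaiting its turn only acquires symbols $\bullet$, so it remains a class. Arrange that every coordinate that is ever used, or occurs in a support, receives infinitely many rounds. This gives (F3).

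**Lemma 3.4.** Let $u$ be closed, and let $\lambda=(|u|+\aleph_0)^{\aleph_0}$, computed in $V$.

1. $P_u$ is proper and $\omega^\omega$-bounding, and has a dense subset of size at most $\lambda$.
2. $V[G_u]$ has at most $\lambda$ reals. Each lies in $V[G_w]$ for some countable closed $w\subseteq u$.
3. Under CH, $P_u$ is $\aleph_2$-cc, and so preserves cardinals and cofinalities.

*Proof.* A template restricted to a closed set is isomorphic to a template. So we may assume $u=\delta>0$.

(1) Let $N$ be a countable elementary submodel containing the template and a condition $p_\emptyset$. Perform each finite step in $N$, and put level $n+1$ inside the $n$th dense open set of $N$. The fusion is $N$-generic.

If instead level $n+1$ decides $\dot x(n)$, where $\dot x$ names a member of $\omega^\omega$, the fusion leaves finitely many possibilities for each $\dot x(n)$. Finally, fusions are dense and there are at most $\lambda$ codes.

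(2) In the second construction, label $\Sigma$ with the decided values. Below the fusion, $x$ is computed from the labelled code and $(\eta_\alpha)_{\alpha\in D}$ by following the $\delta$-correct branch. There are at most $\lambda$ labelled codes.

(3) Given $\aleph_2$ conditions, we may assume by CH that the closures of their supports form a $\Delta$-system, with root $w$. By (1), $P_w$ has a dense set of size at most $\aleph_1$. So two of the restrictions to $w$ have a common extension $r\in P_w$. Combining $r$ with the two disjoint remaining parts gives a common extension of the two conditions. ∎

## 4. Lower and upper bounds

**Lemma 4.1.** If $v$ is closed and $\alpha\notin v$, then $\eta_\alpha\notin V[G_v]$. Moreover, assume CH, let $\kappa$ be uncountable, and suppose that $\kappa$ many coordinates have the same memory and the same name $\dot e$. Then $P\Vdash c(\dot e)\ge\kappa$.

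*Proof.* Let $\alpha\notin v$. We first show that $\eta_\alpha\notin\prod E_l$ whenever $(E_l)_l\in V[G_v]$ is as in the definition of $c(e_\alpha)$. We may enlarge $v$ to include $w_\alpha$.

Let $p$ force that a $P_v$-name $\dot E$ is such a sequence. Choose $r\le p{\restriction}v$ in $P_v$ deciding a $0$-wide node $t$ of $p(\alpha)$, its successor set $A$, and $\dot E_{|t|}$. Since $e_\alpha(|t|,0)$ is upward closed, there is $i\in A\setminus E_{|t|}$. Then $(r*p)[\alpha,t^\frown i]$ forces $\dot\eta_\alpha\notin\prod\dot E_l$. Taking singletons for the $E_l$ gives the first assertion.

The second assertion is trivial for $\kappa=\aleph_1$. For $\kappa>\aleph_1$, consider fewer than $\kappa$ such sequences. By Lemma 3.4(2) and the $\aleph_2$-cc, they all lie in one $V[G_v]$ with $v$ closed and $|v|<\kappa$. One of the given coordinates lies outside $v$, and its generic real is not covered. ∎

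A row $(n,\mathcal W_0,\dots,\mathcal W_l)$ is *$(b,M)$-good* if the following holds. For all $j<l$, $A\in\mathcal W_{j+1}$ and $\varphi:A\to\prod f_b$, there is $A'\subseteq A$ in $\mathcal W_j$ such that $\varphi[A']$ is $M$-thin. Only coordinates with $g_b(k)<Mn$ matter, so goodness is absolute.

A scale *spares* $b$ if, for every $M$, almost all its rows are $(b,M)$-good.

**Lemma 4.2.** Let $u$ be closed and let $\dot b=(\dot f,\dot g)$ be a $P_u$-name for a pair. Suppose $P$ forces that $\dot e_\alpha$ spares $\dot b$ for every $\alpha\notin u$. Then, in $V[G]$, the $g$-slaloms coded in $V[G_u]$ cover $\prod f$. In particular, $c(b)\le\bigl((|u|+\aleph_0)^{\aleph_0}\bigr)^V$.

*Proof.* Let $p_\emptyset\Vdash\dot x\in\prod\dot f$. We construct a fusion sequence. At step $n$ put $M=M_n=|\Sigma_n|$, and let the bookkeeping supply $\alpha$ and $C$.

If $\alpha\in u$, put $J=n$. If $\alpha\notin u$, shrink and choose $J\ge n+M$ so that every member of the system forces all rows of $\dot e_\alpha$ of index at least $J$ to be $(\dot b,M)$-good.

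In either case split using this $J$, obtaining $t$ and $A$. Shrink so that every new member decides the finite set $\{k:\dot g(k)<M|A|\}$ and the restrictions of $\dot f,\dot g,\dot x$ to it. If $\alpha\in u$, put $A_n=A$.

Suppose $\alpha\notin u$, and let $\sigma\in C$. The conditions $p_{\sigma^\frown i}$, for $i\in A$, have the same restriction to $u$. So they decide the same finite set $K_\sigma$ and the same restrictions $f_\sigma,g_\sigma$ of $\dot f,\dot g$. Let $x_{\sigma,i}\in\prod_{k\in K_\sigma}f_\sigma(k)$ be the restriction of $\dot x$ decided by $p_{\sigma^\frown i}$.

Each of these conditions forces the decided row to be $(\dot b,M)$-good. What this says about the map $i\mapsto x_{\sigma,i}$ and its restrictions is a statement about finite objects, so it holds in $V$. Apply it successively for the at most $M$ members of $C$. Since $J\ge n+M$, we obtain $A_n\subseteq A$ in $e_\alpha(|t|,n)$ with
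$$|\{x_{\sigma,i}(k):i\in A_n\}|\le\max(1,g_\sigma(k)/M)\qquad(\sigma\in C,\ k\in K_\sigma).\tag{$**$}$$
Discard the other children. This completes step $n$. Note that $M_n<M_{n+1}\le M_n|A|$.

Let $G$ contain the fusion. Work in $V[G_u]$ and put
$$\Gamma_n=\{\sigma\in\Sigma_n:p_\sigma{\restriction}u\in G_u\}.$$
Given $k$, take the unique $n$ with $M_n\le g(k)<M_{n+1}$. For $\tau\in\Gamma_{n+1}$, the information that $p_\tau$ decides about $\dot b$ is true. Hence $p_\tau$ decides $\dot x(k)$. Let $S(k)$ be the set of these decided values. Then $S\in V[G_u]$, and $x(k)\in S(k)$ by Lemma 3.3.

It remains to count. Fix $\sigma\in\Sigma_n$. If $\sigma\notin C_n$, it has only one child. If $\alpha_n\in u$, at most one of its children is $u$-correct, so at most one lies in $\Gamma_{n+1}$. In the remaining case $(**)$ applies.

As $g(k)\ge M_n$, the children of $\sigma$ contribute at most $g(k)/M_n$ values in every case. Thus $|S(k)|\le g(k)$. The last assertion follows from Lemma 3.4(2). ∎

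## 5. Proof of Theorem A

By induction on $j$, subsets of $j$-small sets are $j$-small. Hence $j$-small sets are $(j+1)$-small. Enlarging $B$ preserves smallness. Also $a\preceq\{a\}$, by the identity map, and $a\not\preceq\emptyset$.

**Lemma 5.1.** Fix $a,B,M$. If every finite subset of $X\subseteq\prod f_a$ is $j$-small, then so is $X$.

*Proof.* This is clear for $j=0$. Assume it for $j$, and suppose that all finite subsets of $X$ are $(j+1)$-small.

Consider the compact space $\prod_{b\in B}(\prod f_b)^X$ of tuples of maps. For each finite $Y\subseteq X$ that is not $j$-small, let $U_Y$ be the set of tuples for which some $\varphi_b[Y]$ is not $M$-thin. Since each $g_b\to\infty$, the set $U_Y$ is clopen.

These sets have the finite intersection property. Indeed, maps witnessing that $Y_1\cup\dots\cup Y_r$ is $(j+1)$-small extend to a tuple in $U_{Y_1}\cap\dots\cap U_{Y_r}$.

Choose a tuple lying in every $U_Y$. If $Z\subseteq X$ has only $M$-thin images under this tuple, then all finite subsets of $Z$ are $j$-small. By induction $Z$ is $j$-small. ∎

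**Lemma 5.2.** If $a\preceq B$ and all members of $B$ are broad, then $c(a)\le\max_{b\in B}c(b)$.

*Proof.* Let $\lambda$ be this maximum and let $M$ witness $a\preceq B$. By Lemma 5.1, $\prod f_a$ is $M$-small.

A $0$-small set is covered by finitely many $g_a$-slaloms. By Lemma 2.2, a $(j+1)$-small set is a union of at most $\lambda$ many $j$-small sets, namely intersections of preimages of thin sets. Now use induction on $j\le M$. ∎

Lemma 5.2 and the absoluteness of $\preceq$ give (1)⇒(3). The implication (2)⇒(1) is immediate.

**Proof of (3)⇒(2).** Here the pairs need not be broad. By CH, $|\mathcal B|\le\aleph_1$. For $a\in\mathcal B$ put $\mathcal B_a=\{b\in\mathcal B:\kappa_b<\kappa_a\}$. By (3), $a\not\preceq F$ for every finite $F\subseteq\mathcal B_a$.

An *$a$-row* is a row $(n,\mathcal W_0,\dots,\mathcal W_l)$ together with a finite set $I\subseteq\omega$ and a map $\psi:n\to\prod_{k\in I}f_a(k)$, such that
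$$\text{for every $A\in\mathcal W_0$ there is $k\in I$ with }|\{\psi(i)(k):i\in A\}|>g_a(k).$$
There are only countably many $a$-rows.

*Claim.* For every finite $F\subseteq\mathcal B_a$ and all $l<M$, there is an $a$-row of index $l$ with $I\cap M=\emptyset$ that is $(b,M)$-good for all $b\in F$.

To see this, choose a finite set $X=\{x_i:i<n\}\subseteq\prod f_a$ that is not $M$-small with respect to $F,M$. Put
$$\mathcal W_j=\{A\subseteq n:\{x_i:i\in A\}\text{ is not $j$-small}\},$$
$$I=\{k\ge M:g_a(k)<n\},\qquad\psi(i)=x_i{\restriction}I.$$
The $\mathcal W_j$ are upward closed and decreasing, and $n\in\mathcal W_l$. The definition of $0$-smallness gives the condition on $\psi$. The definition of $(j+1)$-smallness gives goodness. This proves the claim.

Define a forcing $\mathbb D_a$ with conditions $(s,F)$. Here $F\subseteq\mathcal B_a$ is finite, and $s$ is a finite sequence of $a$-rows of indices $0,\dots,|s|-1$ with pairwise disjoint sets $I$. Let $(s',F')\le(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and each new row of index $l$ is $(b,l+1)$-good for all $b\in F$.

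Conditions with the same $s$ form a centered set, so $\mathbb D_a$ is $\sigma$-centered. By the claim, it adds a scale $e_a$ sparing every $b\in\mathcal B_a$, together with data $(I_l,\psi_l)_l$.

In every further extension, $c(e_a)\le c(a)$. Indeed, send $y\in\prod n_l$ to the sequence that equals $\psi_l(y(l))$ on each $I_l$ and is zero elsewhere. The preimage of a $g_a$-slalom $S$ is contained in $\prod E_l$, where
$$E_l=\{i<n_l:\psi_l(i)(k)\in S(k)\text{ for all }k\in I_l\}\notin e_a(l,0).$$

First force with the finite support product of the $\mathbb D_a$. It is ccc and has size at most $\aleph_1$. So it preserves CH and the equations $\kappa_b^{\aleph_0}=\kappa_b$.

Then force with the template that has empty memories and, for each $a$, has $\kappa_a$ coordinates with scale $e_a$. The two-step iteration is proper and $\aleph_2$-cc.

Lemma 4.1 gives $c(b)\ge c(e_b)\ge\kappa_b$. For the reverse inequality, let $u$ consist of the coordinates belonging to pairs $a$ with $\kappa_a\le\kappa_b$. Then $|u|=\kappa_b$, and all scales outside $u$ spare $b$. Lemma 4.2 gives $c(b)\le\kappa_b$. ∎

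**Corollary 5.3 (ZFC).** Let $a$ be any pair and let $B$ be a nonempty finite set of broad pairs. Then $a\preceq B$ if and only if $c(a)\le\max_{b\in B}c(b)$ holds in every generic extension.

*Proof.* One direction is Lemma 5.2. If $a\not\preceq B$, force CH and apply (3)⇒(2) with $\kappa_a=\aleph_2$ and $\kappa_b=\aleph_1$ for $b\in B$. ∎

## 6. Proof of Theorem B

### The scales

Add one more index $*$, with $\nu_*(l)=2^{l+1}$. The functions $\nu_y$, for $y\in2^\omega\cup\{*\}$, are strictly increasing and satisfy $\nu_y(l)\ge l+2$. Their ranges are pairwise almost disjoint.

Define row $l$ of a scale $e_y$ as follows. With $N=2^{\nu_y(l)!}$, put
$$n_l=N^{l+2},\qquad e_y(l,j)=\{A\subseteq n_l:|A|>N^{j+1}\}\quad(j\le l).$$
For $x\in2^\omega$ we have $c(e_x)=c(b_x)$ by definition.

**Lemma 6.1.** If $x\in2^\omega$ and $y\ne x$, then $e_y$ spares $b_x$.

*Proof.* For almost all $l$, the number $\nu=\nu_y(l)$ is not in the range of $\nu_x$. We show that such a row is $(b_x,N)$-good, where $N=2^{\nu!}$. This suffices, since $N\to\infty$ with $l$. We have
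$$\prod_{k:\ \nu_x(k)<\nu}f_x(k)\le2^{\sum_{i<\nu}i\cdot i!}<N.$$
So, given $A\in e_y(l,j+1)$ and $\varphi:A\to\prod f_x$, there is $A'\subseteq A$ in $e_y(l,j)$ on which all these coordinates of $\varphi$ are constant. Every other coordinate satisfies $g_x(k)\ge N^{\nu+1}\ge Nn_l$. Thus $\varphi[A']$ is $N$-thin. ∎

### The template

We must give each real of the final model exactly one value, although it has many names. We do so at the first stage whose submodel contains the real. By Lemma 3.2, that submodel can recognize which of its reals are new.

Reindex the given cardinals as $\kappa_{\xi,i}$, for $\xi<\mu$ and $i<\omega_1$. Take an ordinal $\delta$ of cardinality $\mu$, divided into consecutive blocks indexed by $\xi<\mu$. Block $\xi$ consists of a first point $\theta_\xi$ and disjoint sets $I_{\xi,i}$ of size $\kappa_{\xi,i}$, for $i<\omega_1$. List the countable subsets of $\delta$ as $(v_\xi)_{\xi<\mu}$, each occurring cofinally often.

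We define the template by recursion on blocks. Give $\theta_\xi$ the empty memory and the scale $e_*$. Let $u_\xi$ be the closure of $(v_\xi\cap\theta_\xi)\cup\{\theta_\xi\}$. It is countable. In $V[G_{u_\xi}]$ form the set
$$X_\xi=\bigl(2^\omega\cap V[G_{u_\xi}]\bigr)\setminus\bigcup_{\zeta<\xi}V[G_{u_\xi\cap u_\zeta}].$$
By Lemma 3.4, $|X_\xi|\le\aleph_1$ in this model. Since $\theta_\xi\notin u_\zeta$ for $\zeta<\xi$, Lemma 4.1 shows that $X_\xi$ contains the code of $(\eta_{\theta_\xi},z)$ for every ground-model real $z$. Thus $|X_\xi|=\aleph_1$.

Choose $P_{u_\xi}$-names $(\dot x_{\xi,i})_{i<\omega_1}$ forced to enumerate $X_\xi$ without repetition. Give each $\alpha\in I_{\xi,i}$ the memory $u_\xi$ and the scale $e_{\dot x_{\xi,i}}$. This completes the recursion. By Lemma 3.4, $P$ is proper, $\omega^\omega$-bounding and $\aleph_2$-cc.

### Verification

Since $\operatorname{cf}\mu>\omega$, every countable subset of $\delta$ in $V$ is contained in some $u_\xi$. By Lemma 3.4(2), every real of $V[G]$ therefore lies in some $V[G_{u_\xi}]$.

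By Lemma 3.2, $X_\xi$ consists exactly of those $x\in2^\omega$ for which $\xi$ is the least such index. Hence $(\xi,i)\mapsto x_{\xi,i}$ is a bijection from $\mu\times\omega_1$ onto $2^\omega$ in $V[G]$.

Fix $(\xi,i)$ and put $x=x_{\xi,i}$. Lemma 4.1 gives $c(b_x)=c(e_x)\ge\kappa_{\xi,i}$.

The set $u=u_\xi\cup I_{\xi,i}$ is closed and has size $\kappa_{\xi,i}$, and $b_x$ has a $P_u$-name. Every coordinate outside $u$ is forced to carry a scale $e_y$ with $y\ne x$. Lemmas 6.1 and 4.2 give $c(b_x)\le\kappa_{\xi,i}$. ∎

## 7. Proof of Theorem C

**Lemma 7.1.** For tame $b$ there is a nondecreasing unbounded integer function $\hat R_b\ge2$ with $R_b\le^*\hat R_b$ such that the following holds in every generic extension. If $X$ is an infinite set of positive integers and the fibres of $\hat R_b{\restriction}X$ have bounded size, then
$$c\bigl((m\hat R_b(m),m)_{m\in X}\bigr)\le c(b).$$

*Proof.* Write $b=(f,g)$, with the coordinates ordered so that $g$ is nondecreasing. Put $\Lambda_k=\prod_{j\le k}f(j)/g(j)$. Choose $k_0$ such that $f(k)\ge2g(k)$ for all $k\ge k_0$. Let $k_{i+1}$ be least with $\Lambda_{k_{i+1}}\ge\Lambda_{k_i}^2$. For $i\ge1$ put
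$$I_i=(k_{i-1},k_i],\qquad G_i=g(k_i),\qquad\lambda_i=\Lambda_{k_i}/\Lambda_{k_{i-1}},\qquad\rho_i=\lceil\sqrt{\lambda_i}\rceil.$$
Then $\Lambda_{k_i}^{1/2}\le\lambda_i\le\Lambda_{k_i}\le\lambda_{i+1}$. We first show that $c(G\rho,G)\le c(b)$.

Fix $i$ and put $\ell=6G_i$. Choose a map from $G_i\rho_i$ into $\prod_{k\in I_i}f(k)$ uniformly at random. Consider the event that some box with sides of sizes $g(k)$ has at least $\ell$ preimages. Using $\binom nr\le(3n/r)^r$, its probability is at most
$$\binom{G_i\rho_i}{\ell}\prod_{k\in I_i}\binom{f(k)}{g(k)}\Bigl(\frac{g(k)}{f(k)}\Bigr)^{\ell}
\le\Bigl(\frac{\rho_i}2\Bigr)^\ell\prod_{k\in I_i}\Bigl(\frac{f(k)}{g(k)}\Bigr)^{3g(k)-\ell}
\le\Bigl(\frac{\rho_i}{2\sqrt{\lambda_i}}\Bigr)^\ell<1.$$
For each $i$ choose a map for which this event fails. Pulling back slaloms along these maps gives $c(G\rho,6G)\le c(b)$.

By Lemma 2.1 and restriction to the coordinates $k_i$, we also have $c(6G,G)\le c(2G,G)\le c(b)$. Transitivity gives $c(G\rho,G)\le c(b)$.

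For $m\ge G_1$, let $i=i(m)$ be largest with $G_i\le m$. Then $K_b(m)\subseteq[0,k_{i+1})$, so $L_b(m)<\Lambda_{k_i}^2\le\rho_i^8$. Put $\hat R_b(m)=\rho_{i(m)}^{8d}$, where $d$ witnesses tameness. For $m<G_1$ put $\hat R_b(m)=2$.

Given $X$, discard its elements below $G_1$. Divide the rest into finitely many sets on which $\hat R_b$, and hence $i(\cdot)$, is injective. On each infinite piece apply Lemma 2.1, using $m\ge G_{i(m)}$. ∎

**Lemma 7.2.** Let $b=(f,g)$ be any pair and let $M,m\ge1$. If $|A|\ge\Phi_b(3Mm)$ and $\varphi:A\to\prod f$, then some $A'\subseteq A$ of size $m$ has an $M$-thin image.

*Proof.* For sets of size $m$, only coordinates in $K=K_b(Mm)$ matter. Assume $K\ne\emptyset$, and choose $k^*\in K$ with $g(k^*)$ maximal. Divide $f(k^*)$ into at most $3Mf(k^*)/g(k^*)$ pieces, each of size at most $\max(1,\lfloor g(k^*)/M\rfloor)$.

Colour $i\in A$ by $\varphi(i){\restriction}(K\setminus\{k^*\})$ and the piece containing $\varphi(i)(k^*)$. There are at most $3MR_b(Mm)\le|A|/m$ colours. Take $m$ points of one colour. ∎

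Below, exponents on $\Phi$ and $\Psi$ denote iteration.

**Proof of Theorem C, "only if".** Suppose no composition eventually dominates $\Phi_a$. Let $\Psi$ be the composition of all the $\Phi_b$, for $b\in B$, in some order. Then $\Psi\ge\Phi_b$ for each $b\in B$, and $\Psi(m)/m\to\infty$.

Choose $m_l$ such that $\hat R_a(m_l)$ is strictly increasing in $l$ and
$$m_l<\Psi(m_l),\qquad\Psi^{2l+1}(m_l)\le\Phi_a(m_l).$$
Define a scale $e$ by $n_l=\Phi_a(m_l)$ and $e(l,j)=\{A\subseteq n_l:|A|\ge\Psi^{2j+1}(m_l)\}$.

For fixed $M$ and large $m$ we have $\Psi^2(m)\ge\Phi_b(3Mm)$. So $e$ spares every $b\in B$, by Lemma 7.2. By Lemma 7.1, in every generic extension,
$$c(e)\le c\bigl((\Phi_a(m_l),m_l)_l\bigr)\le c(a).$$
Force CH, and then force with the countable support product of $\aleph_2$ copies of $Q_e$. Lemmas 4.1 and 4.2 give $c(a)\ge\aleph_2$ and $c(b)=\aleph_1$ for all $b\in B$. By Corollary 5.3, $a\not\preceq B$.

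**Proof of Theorem C, "if".** The hypothesis is absolute. So, by Corollary 5.3, it suffices to derive $c(a)\le\max_{b\in B}c(b)$ from it.

Put $R=\max_{b\in B}\hat R_b$ and $\Phi(m)=mR(m)$. Choose $n$ and $s_0\ge1$ such that $\Phi_a(m)\le\Phi^n(m)$ for all $m\ge s_0$. Put $s_{j+1}=\Phi(s_j)$.

Let $J$ be the set of $j$ for which $g_a$ takes a value in $[s_j,s_{j+1})$. For $j\in J$ let $m_j$ be the largest such value. Then
$$\prod_{k\in K_a(m_j)}f_a(k)\le\Phi_a(m_j)\le s_{j+n+1}.$$
For each $j\in J$, merge the coordinates with $g_a(k)\in[s_j,s_{j+1})$ into one. Together with transitivity, this gives
$$c(a)\le c\bigl((s_{j+n+1},s_j)_{j\in J}\bigr)\le\max_{r\le n}c\bigl((s_{j+r}R(s_{j+r}),s_{j+r})_{j\in J}\bigr).$$

Fix $r\le n$. It suffices to show that $j\mapsto R(s_{j+r})$ has fibres of size at most $3n+3$ on $J$. We can then divide $J$ according to which $b$ attains the maximum defining $R(s_{j+r})$, and apply Lemma 7.1 to each infinite piece.

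Suppose $j_1<\dots<j_{3n+4}$ in $J$ give the same value $\rho\ge2$. Then $R(s_i)=\rho$ whenever $j_1+r\le i\le j_{3n+4}+r$. With $j=j_{2n+3}$ and $j'=j_{2n+4}$, it follows that
$$s_j\ge\rho^{n+2},\qquad R_a(m_{j'})=\frac{\Phi_a(m_{j'})}{m_{j'}}\le\frac{s_{j'+n+1}}{s_{j'}}=\rho^{n+1}.$$
Choose $k,k'$ with $g_a(k)=m_j$ and $g_a(k')=m_{j'}$. By the definition of $R_a$,
$$R_a(m_{j'})\ge f_a(k)f_a(k')/g_a(k')>m_j\ge s_j.$$
This is a contradiction. ∎

### The Goldstern–Shelah theorem as a special case

In [GS] one fixes sequences with $n_k^-n_k^+<n_{k+1}^-$, so $\prod_{j<k}n_j^+\le n_k^-$. The pairs $b_\xi=(f_\xi,g_\xi)$ are *progressive*: there are functions $h_\xi$ with
$$n_k^-\le g_\xi(k)<f_\xi(k)\le n_k^+,\qquad h_\xi(k)\ge n_k^-,\qquad\frac{\log(f_\xi/g_\xi)}{\log h_\xi}\to\infty.$$
Such pairs are tame, because $\prod_{j<k}f_\xi(j)\le n_k^-\le f_\xi(k)/g_\xi(k)$ for large $k$.

The separation condition of [GS, Theorem 3.1] is that $\kappa_\xi<\kappa_\zeta$ implies
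$$\min\Bigl(\frac{f_\zeta}{g_\xi},\ \frac{f_\xi}{g_\xi h_\zeta}\Bigr)\to0.$$
For large $k$ and $g_\zeta(k)\le m\le f_\zeta(k)$, this gives $R_{b_\xi}(m)\le h_\zeta(k)^2$. So, for large $k$, a composition of $n$ such functions $\Phi_{b_\xi}$ sends $g_\zeta(k)$ to at most
$$g_\zeta(k)h_\zeta(k)^{2n}<f_\zeta(k)\le\Phi_{b_\zeta}(g_\zeta(k)).$$
By Theorem C, condition (3) of Theorem A holds. Thus Theorem A contains the main theorem of [GS].

### An example outside its scope

For $k\ge2$ consider the tame pairs
$$a_1=(2^{2^{k+1}},2^{2^k}),\qquad a_2=(4^k,2^k),\qquad a_3=(k^2,k),\qquad a_4=(2^{2^k},k).$$
The functions $\log\Phi_{a_i}(m)$ have orders $\log m$, $(\log m)^2$, $m\log m$ and $2^m$, respectively. By Theorem C and Lemma 5.2, ZFC proves
$$c(a_1)\le c(a_2)\le c(a_3)=c(a_4).$$
By Theorems A and C, over a model of CH any infinite cardinals $\kappa_1\le\kappa_2\le\kappa_3$ with $\kappa_i^{\aleph_0}=\kappa_i$ can be forced to be the values of $c(a_1),c(a_2),c(a_3)$.
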